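# A sign test for the Mackey–Tyran-Kamińska criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mackey and Tyran-Kamińska proved that a strictly positive subinvariant function forces the operator $P(\varphi R(\lambda,A))$ to be strongly stable, and hence forces the associated perturbed semigroup to be stochastic. We prove this by checking the sign of one function. The proof uses no fixed point in $L^1$, no truncation and no ergodic theorem. The same check gives the stochastic semigroup directly, without Kato–Voigt perturbation theory.

## 1. The theorem

Let $(E,\mathcal E,m)$ be a $\sigma$-finite measure space and let $L^1$ be the real space $L^1(E,\mathcal E,m)$. Integrals are over $E$ with respect to $m$, and inequalities between functions hold almost everywhere. A linear operator on $L^1$ is *stochastic* if it is positive and preserves integrals. A *stochastic semigroup* is a $C_0$-semigroup of such operators.

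We make exactly the assumptions of [MT, §3]:

- $A_0$ generates a stochastic semigroup, $P$ is a stochastic operator, and $\varphi\ge0$ is measurable.
- The operator $Au=A_0u-\varphi u$, on a domain $\mathcal D(A)\subseteq\{u\in\mathcal D(A_0):\varphi u\in L^1\}$, generates a positive contraction $C_0$-semigroup.

For $u\in\mathcal D(A)$, $f\in L^1$ and $\mu>0$, put
$$
\mathcal Cu=Au+P(\varphi u),\qquad R_\mu=(\mu-A)^{-1},\qquad K_\mu f=P(\varphi R_\mu f).
$$
Fix $\lambda>0$ and write $K=K_\lambda$. The hypothesis is
$$
\text{there is } v\in L^1 \text{ with } v>0 \text{ a.e. and } Kv\le v. \tag{H}
$$

**Theorem** (the main result of [MT], Theorem 3 there). *If* (H) *holds, then $\|K^nu\|\to0$ for every $u\in L^1$.*

Its purpose in [MT] is the following generation result, obtained by combining Theorems 2 and 3 of that paper.

**Corollary.** *If* (H) *holds, then the closure of $\mathcal C$ generates a stochastic semigroup. No other extension of $\mathcal C$ generates a $C_0$-semigroup.*

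## 2. Earlier proofs and what is new

I know of two earlier routes to the Theorem.

**Fixed point and approximation.** The proof in [MT], the simplest earlier one I know, has three stages.

1. The orbit $K^nv$ converges in $L^1$ to a fixed point of $K$.
2. This fixed point is zero by [BA, Theorem 4.3]. (Identity (2) below can replace that citation.)
3. A general density $u$ is approximated by $\min\{u,kv\}$, and the limits in $k$ and $n$ are interchanged.

The honesty theory of Mokhtar-Kharroubi and Voigt [MV], extended by Arlotti, Lods and Mokhtar-Kharroubi [ALM], treats individual orbits in greater generality. It passes from one orbit to all orbits by showing that the honest initial data form a closed hereditary cone.

**Mean ergodicity.** By weak compactness and the mean ergodic theorem, (H) makes $K$ mean ergodic. Since $K$ has no nonzero fixed point, this implies strong stability. This route is due to Tyran-Kamińska; see [T1, Theorem 3.4], [T2] and [T3, §2]. See also Wong [W, Theorem 3.1].

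To reach the Corollary, [MT] also invokes the Kato–Voigt construction of a minimal semigroup and the characterization of its generator [K, V, BA].

**What is new.** The new step is the proof of the Lemma in §3. It tests a $K$-invariant functional on $v$ restricted to a single level set. This one step replaces all three stages above, and it yields the Theorem and the Corollary independently of each other.

- The argument for the Theorem needs no convergent sequence of functions and no interchange of limits. It takes one limit, of a decreasing sequence of real numbers.
- The argument for the Corollary needs neither the minimal semigroup nor the powers of $K$.

The reduction to invariant functionals is standard; see [T1, Proposition 2.1] and [W, §§2–3]. The limit functional used below appears in [ALM, Lemma 3.4]. The sign comparison is borrowed from the usual proof of the Neyman–Pearson lemma [NP], and I know of no earlier use of it for this theorem.

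Beyond basic properties of generators, the proof of the Theorem uses one textbook fact: every bounded linear functional on $L^1$ has the form $u\mapsto\int hu$ with $h\in L^\infty$. It is thus a proof for $L^1$, the setting of [MT], and does not address the non-lattice spaces of [ALM].

## 3. Proof of the Theorem

We first record the usual mass balance, which also underlies the earlier proofs. The resolvent $R_\mu$ is positive and injective, and so $K_\mu$ is positive. Since $P$ and the semigroup generated by $A_0$ preserve integrals, $\int\mathcal Cu=\int A_0u=0$ for $u\in\mathcal D(A)$. Integrating the identity
$$
f-K_\mu f=(\mu-\mathcal C)R_\mu f \tag{1}
$$
therefore gives
$$
\int(f-K_\mu f)=\mu\int R_\mu f>0\qquad\text{whenever } f\ge0,\ f\ne0. \tag{2}
$$

**Lemma.** *Under* (H), *every bounded linear functional $\ell$ on $L^1$ with $\ell\circ K=\ell$ is zero.*

*Proof.* Write $\ell(u)=\int hu$ and suppose $\ell\neq0$. After multiplying $\ell$ by a real constant, we may assume that $F=\{h>1\}$ has positive measure. Put
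$$
f=v\mathbf 1_F\neq0,\qquad g=f-Kf .
$$
Since $0\le Kf\le Kv\le v$, we have $g\ge0$ on $F$ and $g\le0$ off $F$. In both cases $g\le hg$. By (2),
$$
0<\int g\le\int hg=\ell(f)-\ell(Kf)=0,
$$
a contradiction. ∎

*Proof of the Theorem.* For $u\ge0$ the numbers $\int K^nu$ are nonnegative and, by (2), nonincreasing. By linearity, $\ell(u)=\lim_n\int K^nu$ exists for all $u\in L^1$, and $|\ell(u)|\le\|u\|$. Clearly $\ell\circ K=\ell$, so the Lemma gives
$$
\|K^nu\|\le\int K^n|u|\longrightarrow\ell(|u|)=0 . \qquad ∎
$$

## 4. Proof of the Corollary

We use the Lumer–Phillips theorem [EN, Theorem II.3.15] in the following form.

> Let $T$ be a densely defined operator on a Banach space with $\|(\mu-T)u\|\ge\mu\|u\|$ for all $\mu>0$ and $u\in\mathcal D(T)$. If $\lambda-T$ has dense range for some $\lambda>0$, then $T$ is closable and its closure generates a contraction $C_0$-semigroup.

*Generation.* The domain $\mathcal D(A)$ of $\mathcal C$ is dense. Given $\mu>0$, write $u\in\mathcal D(A)$ as $u=R_\mu f$. By (1) and (2),
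$$
\|(\mu-\mathcal C)u\|=\|f-K_\mu f\|\ge\int\bigl(|f|-K_\mu|f|\bigr)=\mu\int R_\mu|f|\ge\mu\|u\| .
$$
By (1), $\lambda-\mathcal C$ has the same range as $I-K$. The Lemma says that no nonzero bounded functional vanishes on this range, so the range is dense by Hahn–Banach. Hence $\overline{\mathcal C}$ generates a contraction semigroup $\{P(t)\}_{t\ge0}$.

*Stochasticity.* The identity $\int\mathcal Cu=0$ passes to the closure. Thus $\int P(t)u$ is constant in $t$ for $u\in\mathcal D(\overline{\mathcal C})$, and by density for all $u\in L^1$. If $u\ge0$, then
$$
\int|P(t)u|\le\int u=\int P(t)u,
$$
which forces $P(t)u\ge0$.

*Uniqueness.* A generator $C$ extending $\mathcal C$ is closed, so it extends $\overline{\mathcal C}$. For large $\mu$, the injective operator $\mu-C$ then extends the surjective operator $\mu-\overline{\mathcal C}$. Hence $C=\overline{\mathcal C}$. ∎

In particular, $\{P(t)\}_{t\ge0}$ is the minimal semigroup considered in [MT].

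## 5. A by-product: a necessary and sufficient condition

This section is not needed above. The sign test never uses monotonicity of the orbit $K^nv$, so it tolerates an error in the inequality $Kv\le v$.

**Proposition.** *Fix $w\in L^1$ with $w>0$ a.e., and do not assume* (H). *Then $K^n\to0$ strongly if and only if*
$$
\inf\bigl\{\|(Kv-v)^+\| : v\in L^1,\ v\ge w\bigr\}=0. \tag{3}
$$
*In that case the conclusions of the Corollary hold.*

*Proof.* Suppose $K^n\to0$ strongly. The function $v=w+Kw+\dots+K^{n-1}w$ satisfies $v\ge w$ and $(Kv-v)^+\le K^nw$. This gives (3).

Conversely, assume (3). It suffices to prove the conclusion of the Lemma, since (H) was used nowhere else. Suppose it fails, and choose $h$ and $F$ as in the proof of the Lemma. For $v\ge w$, put $f=v\mathbf 1_F$ and $g=f-Kf$. Off $F$ we have $(1-h)g\le0$. On $F$ we have $-g\le(Kv-v)^+$ and $0<h-1\le\|h\|_\infty$. Since $\int hg=0$, it follows from (2) that
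$$
0<\lambda\int R_\lambda(w\mathbf 1_F)\le\int g=\int(1-h)g\le\|h\|_\infty\,\|(Kv-v)^+\| .
$$
The positive lower bound does not depend on $v$, which contradicts (3). ∎

Condition (3) is strictly weaker than (H). On $\ell^1(\{2,3,\dots\})$, with unit vectors $e_j$, take $A_0=0$, $\varphi(j)=j\log j$ and $Pe_j=e_{j+1}$. Then $Ke_j=q_je_{j+1}$, where
$$
q_j=\Bigl(1+\frac{\lambda}{j\log j}\Bigr)^{-1},\qquad q_2\cdots q_n\asymp(\log n)^{-\lambda}.
$$
These products tend to zero, so $K^ne_j\to0$ for every $j$. As $K$ is a contraction, $K^n\to0$ strongly. But a positive sequence with $Kv\le v$ satisfies $v_{n+1}\ge v_2\,q_2\cdots q_n$ and so is not summable. Thus (H) fails for every $\lambda>0$.

## References

[ALM] L. Arlotti, B. Lods, M. Mokhtar-Kharroubi, *On perturbed substochastic semigroups in abstract state spaces*, Z. Anal. Anwend. 30 (2011), 457–495; arXiv:0906.2685.

[BA] J. Banasiak, L. Arlotti, *Perturbations of Positive Semigroups with Applications*, Springer, 2006.

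[EN] K.-J. Engel, R. Nagel, *One-Parameter Semigroups for Linear Evolution Equations*, Springer, 2000.

[K] T. Kato, *On the semi-groups generated by Kolmogoroff's differential equations*, J. Math. Soc. Japan 6 (1954), 1–15.

[MT] M. C. Mackey, M. Tyran-Kamińska, *Dynamics and density evolution in piecewise deterministic growth processes*, Ann. Polon. Math. 94 (2008), 111–129.

[MV] M. Mokhtar-Kharroubi, J. Voigt, *On honesty of perturbed substochastic $C_0$-semigroups in $L^1$-spaces*, J. Operator Theory 64 (2010), 131–147.

[NP] J. Neyman, E. S. Pearson, *On the problem of the most efficient tests of statistical hypotheses*, Philos. Trans. Roy. Soc. London Ser. A 231 (1933), 289–337.

[T1] M. Tyran-Kamińska, *Substochastic semigroups and densities of piecewise deterministic Markov processes*, J. Math. Anal. Appl. 357 (2009), 385–402; arXiv:0804.4889.

[T2] M. Tyran-Kamińska, *Ergodic theorems and perturbations of contraction semigroups*, Studia Math. 195 (2009), 147–155.

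[T3] M. Tyran-Kamińska, *Transport equations and perturbations of boundary conditions*, arXiv:2006.01560.

[V] J. Voigt, *On substochastic $C_0$-semigroups and their generators*, Transport Theory Statist. Phys. 16 (1987), 453–466.

[W] C. P. Wong, *New approaches to honesty theory and applications in quantum dynamical semigroups*, J. Operator Theory 75 (2016), 443–474; arXiv:1507.06880.
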